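\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Optimal Endpoint Estimates of Quasimodes on Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tacy's restriction theorem bounds the $L^2$ norm of a semiclassical quasimode on a submanifold of codimension two by $h^{-1/2}\log^{1/2}(1/h)$. We find the optimal replacement for the logarithm in every regular Denjoy--Carleman class, for every admissible operator of that class. The loss disappears exactly when the class is quasianalytic, and in the Gevrey classes the optimal factor is $(\log\log(1/h))^{1/2}$. There is also no loss on smooth submanifolds of finite type, and so none on a generic submanifold. For Laplace eigenfunctions these results extend those of Wang and Zhang \cite{wz26} on the analytic and $C^\infty$ classes. We also obtain sharp $L^q$ estimates, in every codimension, when the characteristic set has indefinite second fundamental form.
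\end{abstract}

Consider a semiclassical pseudodifferential operator $P=P(h)$ with real principal symbol $p$ on an $n$-dimensional Riemannian manifold $M$, and a family $u=u(h)$, bounded in $L^2$, with $Pu=O_{L^2}(h)$. Under a localisation assumption on $u$ and a convexity assumption on $p$, Tacy \cite{tacy} estimated the $L^q$ norms of $u$ on a $k$-dimensional submanifold $Y$. Her bounds are sharp powers of $h$, with one exception. For $k=n-2$ and $q=2$ she obtains
\begin{equation}\label{endpoint}
\norm{u}_{L^2(Y)}\lesssim h^{-1/2}\Lambda(h)^{1/2}
\end{equation}
with $\Lambda(h)=\log(1/h)$. We determine the best $\Lambda$ in terms of the regularity of $p$ and $Y$. Table \ref{rates} summarises the answer, which is stated in Theorems \ref{upper} and \ref{lower}.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
Hypothesis on $p$ and $Y$ & Optimal $\Lambda(h)$\\ \hline
smooth and of finite type (the generic case) & $1$\\
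any quasianalytic class & $1$\\
any Gevrey class of order greater than one & $\log\log(1/h)$\\
any non-quasianalytic class $C^{\m}$ & $\log\inf_{j\geq1}(j!\,m_j/h)^{1/j}$\\
smooth & $o(\log(1/h))$, with no uniform rate
\end{tabular}
\caption{The loss at the endpoint $(k,q)=(n-2,2)$}
\label{rates}
\end{table}

The basic example is $P=h^2\Delta_g-1$, with $\Delta_g\geq0$ the Laplacian and $u$ an eigenfunction of frequency $1/h$. Here the restriction estimates are due to Burq, G\'erard and Tzvetkov \cite{bgt} and Hu \cite{hu}. Chen and Sogge \cite{cs} removed the logarithm for geodesics when $n=3$. Wang and Zhang \cite{wz21} removed it for totally geodesic $Y$ in every dimension, and for curves of finite type when $n=3$. The strongest previous result is their recent paper \cite{wz26}. They prove that $\Lambda=1$ suffices when $g$ and $Y$ are real analytic, that $\Lambda=o(\log(1/h))$ suffices when they are smooth, and, by examples on products with $S^3$, that no rate is possible in the smooth case. Thus the analytic case and the last line of Table \ref{rates} are theirs for eigenfunctions. To our knowledge the other lines are new even for eigenfunctions, apart from finite type with $n=3$. Our lower bounds hold for every admissible operator. In the semiclassical setting, improvements on curved hypersurfaces were found by Hassell and Tacy \cite{ht} and, for $n=2$, by Oh and Ryu \cite{or}.

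Zhang and Zhu \cite{zz} recently found the optimal growth, in Denjoy--Carleman classes, of the scalar model integral $\mathrm{p.v.}\int_{-1}^1e^{i\psi(t)/h}\,dt/t$. They too find quasianalyticity as the threshold and $\log\log(1/h)$ in the Gevrey classes. The two problems do not have the same answer in general. Near the threshold their rate can be $\log\log\log(1/h)$ or smaller, while ours is at least $\log\log(1/h)$ in every non-quasianalytic class.

All our upper bounds for \eqref{endpoint} come from one estimate, Theorem \ref{master}. It bounds $\Lambda$ by the logarithm of a number measuring the oscillation of the velocity with which rays return to $Y$. The reduction to an operator-valued Hilbert kernel, and the use of the Bargmann transform, also appear in \cite{wz26}. There the kernel is estimated by a theorem of Stein and Street \cite{ss} on real analytic singular Radon transforms. We replace that step by a direct almost orthogonality argument. The logarithmic dependence it gives is analogous to Parissis' bound \cite{parissis} for scalar integrals with polynomial phase. Our examples use lacunary series, as do those of \cite{wz26}, which were inspired by Montgomery-Smith \cite{ms}.

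\section{Semiclassical Analysis}\label{semiclassical}

We use the standard calculus as in \cite{zworski}, and write $\Op$ for the semiclassical Weyl quantisation. The full symbol of $P$ is smooth in $h$, and $M$ has no boundary. Submanifolds are smooth and embedded. If $Y$ is not compact, norms on $Y$ are taken over a fixed compact subset. Implicit constants never depend on $h$.

\begin{defin}
A quasimode is a family $u=u(h)$, defined for a set of $h$ accumulating at $0$, such that $\norm{u}_{L^2}=O(1)$, $\norm{Pu}_{L^2}=O(h)$ and $u=\chi(x,hD)u+O_{\mathcal S}(h^\infty)$ for some $\chi\in C_c^\infty(T^*M)$.
\end{defin}

\begin{defin}
The symbol $p$ is admissible if
\begin{itemize}
\item[(A1)] $\partial_\xi p\neq0$ wherever $p=0$;
\item[(A2)] each hypersurface $\{\xi\mid p(x,\xi)=0\}\subset T_x^*M$ has definite second fundamental form.
\end{itemize}
\end{defin}

These are the assumptions of \cite{tacy}. Locally we write $Y=\{z=0\}$. A point $(x,\xi)$ is \emph{glancing} if $x\in Y$, $p(x,\xi)=0$ and $\partial_\xi p(x,\xi)\in T_xY$.

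\begin{defin}
The submanifold $Y$ is of finite type if at each glancing point $H_p^jz\neq0$ for some $j$, where $H_p$ is the Hamilton vector field. For the Laplacian this says that no geodesic is tangent to $Y$ to infinite order.
\end{defin}

\begin{defin}
Let $\m=(m_j)_{j\geq0}$ be increasing (not necessarily strictly) and log-convex, with $m_0=1$ and $\sup_{j\geq1}(m_{j+1}/m_j)^{1/j}<\infty$. The regular Denjoy--Carleman class $C^{\m}$ consists of the smooth functions which locally satisfy $|\partial^\alpha f|\leq C^{|\alpha|+1}|\alpha|!\,m_{|\alpha|}$ for some $C$. It is quasianalytic if $\sum_j m_{j-1}/(jm_j)=\infty$. For $0<h<1$ we set
$$\omega(h)=\inf_{j\geq1}\left(j!\,m_j/h\right)^{1/j}.$$
\end{defin}

The class $C^{\m}$ is closed under differentiation, composition, the implicit function theorem and the solution of ordinary differential equations with parameters \cite{komatsu1,komatsu2,yamanaka}. The sequence $m_j=1$ gives the analytic class. The sequence $m_j=j!^{\alpha-1}$ gives the Gevrey class of order $\alpha>1$, for which $\log\omega(h)\approx\log\log(1/h)$. Directly from the definition, for all $c>0$ and $C\geq1$,
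\begin{equation}\label{omega}
\log(1/h)\leq\omega(h)\lesssim_c h^{-c},\qquad \omega(h)\leq\omega(h^{1/4})^4,\qquad\omega(h/C)\leq C\omega(h).
\end{equation}
We can now state the main results.

\begin{thm}\label{upper}
Let $n\geq3$, let $p$ be admissible and let $Y$ have codimension two. Every quasimode satisfies \eqref{endpoint}, as $h\to0$, with
\begin{itemize}
\item[(a)] $\Lambda=1$ if $Y$ is of finite type;
\item[(b)] $\Lambda=1$ if $M$, $p$ and $Y$ belong to a quasianalytic class $C^{\m}$;
\item[(c)] $\Lambda(h)=\log\omega(h)$ if $M$, $p$ and $Y$ belong to any class $C^{\m}$;
\item[(d)] $\Lambda(h)=o(\log(1/h))$ in all cases.
\end{itemize}
If $\{p=0\}$ and $Y$ are compact, then (a) applies to an open dense set of smooth embeddings of $Y$.
\end{thm}

\begin{thm}\label{lower}
Let $n\geq3$ and let $p$ be any admissible symbol with $\{p=0\}\neq\emptyset$.
\begin{itemize}
\item[(a)] If $M$ and $p$ belong to a non-quasianalytic class $C^{\m}$, there are a compact $Y$ of codimension two and class $C^{\m}$, and a quasimode, such that
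$$\norm{u}_{L^2(Y)}\gtrsim h^{-1/2}\left(\log\omega(h)\right)^{1/2}$$
along a sequence $h\to0$.
\item[(b)] If $0<\Lambda(h)=o(\log(1/h))$, there are a smooth compact $Y$ of codimension two and a quasimode for which \eqref{endpoint} fails.
\end{itemize}
\end{thm}

\begin{cor}\label{eigen}
Theorem \ref{upper} holds for normalised Laplace eigenfunctions of frequency $1/h$ on a compact manifold. On the round sphere $S^n$, for every $n\geq3$, the quasimode in Theorem \ref{lower}(a) can be taken to consist of eigenfunctions.
\end{cor}

Our last theorem weakens (A2) to non-degeneracy, a case for which \cite{tacy} obtains a partial range of estimates. At a glancing point the conormal space $N_x^*Y$ is tangent to $\{p(x,\cdot)=0\}$, so the second fundamental form can be restricted to it. Let $\nu$ be the largest nullity of this restriction over all glancing points, with $\nu=0$ if there are none. Under (A2) we have $\nu=0$, and under non-degeneracy $0\leq\nu\leq\min(k-1,n-k)$.

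\begin{thm}\label{indefinite}
Assume (A1) and that the second fundamental form in (A2) is non-degenerate. Let $1\leq k\leq n-1$ and $2\leq q\leq\infty$. Every quasimode satisfies
$$\norm{u}_{L^q(Y)}\lesssim h^{-\delta},\qquad\delta=\max\left\{\frac{n-1}{2}-\frac kq,\ \frac{n-1}{4}-\frac{k-1-\nu}{2q}\right\},$$
except that a factor $\log^{1/2}(1/h)$ must be inserted when $q=2$ and $k+\nu=n-2$. For every possible $(n,k,\nu)$ there are a constant coefficient operator and a linear $Y$ for which these bounds, including the logarithm, are attained.
\end{thm}

\begin{remark}
Theorems \ref{upper} and \ref{lower} are optimal class by class. We do not characterise the individual smooth submanifolds on which there is no loss.
\end{remark}

The proof of Theorem \ref{upper} runs as follows. A $TT^*$ argument gives a kernel $(t-s)^{-1}F(t,s)$, where $F(t,s)$ quantises the rays which leave $Y$ at time $s$ and return at time $t$. Each dyadic range of $|t-s|$ gives a bounded operator, and adding the norms produces the logarithm. However, a short ray with both ends on $Y$ usually meets $Y$ at a much smaller angle than a long one arriving at the same place. The two then have different energies, and this makes distant dyadic ranges almost orthogonal.

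Section \ref{factorisation} reduces to an evolution equation and proves this geometric fact. Section \ref{orthogonality} contains the abstract orthogonality estimate, and Section \ref{propagator} checks its hypotheses. Section \ref{completion} completes the proof of Theorem \ref{upper}. Sections \ref{sharpness} and \ref{signature} prove Theorems \ref{lower} and \ref{indefinite}.

\section{Symbol Factorisation}\label{factorisation}

We begin with the reduction of \cite{ktz,tacy}, for general $k$. Microlocal cutoffs preserve quasimodes. We may therefore assume that $u$ is microlocalised in an arbitrarily small neighbourhood of a point $(x_0,\xi_0)$ with $x_0\in Y$. Neighbourhoods will be shrunk finitely many times, independently of $h$, and the partition of unity is chosen last.

If $p(x_0,\xi_0)\neq0$ then $u=O_{L^2}(h)$. If $p(x_0,\xi_0)=0$ but the point is not glancing, some component $z_1$ of $z$ can serve as time, and the energy estimate gives $\norm{u}_{L^2(\{z_1=0\})}\lesssim1$. In both cases semiclassical Sobolev estimates give
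\begin{equation}\label{easy}
\norm{u}_{L^q(Y)}\lesssim h^{-\frac{n-1}{2}+\frac kq},\qquad2\leq q\leq\infty;
\end{equation}
see \cite[Sections 1 and 2]{tacy}. This is enough for all our theorems.

Suppose now that $(x_0,\xi_0)$ is glancing. By (A1) we can choose coordinates $x=(t,y,z)\in\R\times\R^d\times\R^{n-k}$ centred at $x_0$, where $d=k-1$, with dual variables $(\xi_t,\eta,\zeta)$, such that near $(x_0,\xi_0)$
$$p=e(x,\xi)\left(\xi_t+a(t,\bar x,\bar\xi)\right),\qquad e\neq0,\quad\bar x=(y,z),\quad\bar\xi=(\eta,\zeta).$$
At the base point $\partial_\zeta a=0$, and $\partial^2_{\bar\xi}a$ is a non-zero multiple of the second fundamental form. If $d=0$ the variables $y,\eta$ are absent. Extend $a$ to a real compactly supported function and let $U(t,s)$ be the unitary propagator of $hD_t+\Op(a)$.

Let $J=[-t_0,t_0]$ be a short interval. Let $\chi_0\in C_c^\infty((-t_0,t_0))$ equal one near $0$, and let $\Psi=\Op(\beta)$, where $\beta(\bar x,\bar\xi)$ has small support and equals one near the base point. With $R_Y$ the restriction to $z=0$, put
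$$Sg(t)=\chi_0(t)R_Y\Psi U(t,0)g.$$
Inverting $e$ gives $(hD_t+\Op(a))u=hf$ with $\norm{f}_{L^2}\lesssim1$. We may assume that $u$ vanishes for $t\leq-t_0$ and that $u=\chi_0\Psi u+O(h^\infty)$. Since $u(t)=i\int_{-t_0}^tU(t,s)f(s)\,ds$, Minkowski's inequality gives
\begin{equation}\label{duhamel}
\norm{u}_{L^q(Y)}\lesssim1+\norm{S}_{L^2(\R^{n-1})\to L^q(\R^k)}.
\end{equation}

From here until the end of Section \ref{completion} we take $k=n-2$. Reversing $t$ if necessary, we have $\partial_\zeta^2a>0$ near the base point. This is the only consequence of (A2) that we use.

A \emph{ray} is a solution of Hamilton's equations for $a$, that is, a null bicharacteristic of $p$ parametrised by $t$. A ray which meets $Y$ at time $t$, near the base point, is determined by $w=(y,\eta)$ and by its normal velocity $v=\dot z=\partial_\zeta a\in\R^2$. In these variables
\begin{equation}\label{energy}
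a|_{z=0}=a_0(t,w)+Q(t,w,v),\qquad Q\approx|v|^2,\quad|\partial_{t,w}Q|\lesssim|v|^2,\quad|\partial_vQ|\lesssim|v|.
\end{equation}
The $z$ coordinate of this ray at time $\sigma$ has the form $(\sigma-t)X(\sigma,t,w,v)$, where $X$ is smooth and $X(t,t,w,v)=v$. Hence
\begin{equation}\label{dX}
\partial_vX=I+O(|\sigma-t|).
\end{equation}
By the implicit function theorem the equation $X(s,t,w,v)=0$ has a unique small solution $v=v_*(t,s,w)$. It is smooth, including at $s=t$, where it vanishes. The corresponding ray meets $Y$ at the two times $t$ and $s$, and we call it a \emph{chord}. Let $\kappa_{s,t}(w)$ be its $w$ coordinate at time $s$, so that $\kappa_{s,t}=\kappa_{t,s}^{-1}$. Define
$$E(t,s,w)=a_0(t,w)+Q(t,w,v_*(t,s,w)),\qquad V(t;s,w)=v_*(t,s,\kappa_{t,s}(w)).$$
Thus $V(t;s,w)$ is the velocity of arrival at time $t$ of the chord which leaves $w$ at time $s$. We fix a small closed cube $\Omega$ centred at the base point $w_0$, and take $t_0<1/2$ so small that all these functions are defined for $t,s\in J$ and $w$ in a larger cube containing every $\kappa_{t,s}(\Omega)$.

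The next lemma compares a long chord with a short one arriving at the same place.

\begin{lem}\label{chords}
Let $r,s,t\in J$ with $r\neq s$ and $|t-r|\leq\frac12|r-s|$. Let $w\in\Omega$ and $V=V(\cdot\,;s,w)$. Then
$$|v_*(t,r,\kappa_{t,s}(w))|\lesssim\mathcal E:=\sup_\rho|V(\rho)-V(t)|+\frac{|t-r|}{|r-s|}\sup_\rho|V(\rho)|,$$
where $\rho$ ranges between $r$ and $t$.
\end{lem}

\begin{proof}
We may assume $t\neq r$. The chord from $(s,w)$ to time $\rho$ has initial velocity $v(\rho)=v_*(s,\rho,w)$ and normal coordinate
$$z_\rho(\sigma)=(\sigma-s)X(\sigma,s,w,v(\rho)).$$
Differentiating $z_\rho(\rho)=0$ shows that $\partial_\rho z_\rho(\sigma)=(\sigma-s)\partial_vX\,v'(\rho)$ equals $-V(\rho)$ at $\sigma=\rho$. By \eqref{dX},
\begin{equation}\label{vprime}
|v'(\rho)|\lesssim|V(\rho)|/|\rho-s|.
\end{equation}
As $\partial_\sigma\partial_\rho z_\rho(\sigma)=O(|v'(\rho)|)$, we obtain $\partial_\rho z_\rho(r)=-V(t)+O(\mathcal E)$ for $\rho$ between $r$ and $t$. Since $z_r(r)=0$, integration in $\rho$ gives
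$$z_t(r)=(r-t)\left(V(t)+O(\mathcal E)\right).$$
The ray $z_t$ passes through $\tilde w=\kappa_{t,s}(w)$ at time $t$ with velocity $V(t)$. So the last identity says that $X(r,t,\tilde w,V(t))=V(t)+O(\mathcal E)$. On the other hand $X(r,t,\tilde w,\tilde v)=0$ for $\tilde v=v_*(t,r,\tilde w)$. Subtracting and using \eqref{dX},
$$V(t)+O(\mathcal E)=\left(I+O(|t-r|)\right)\left(V(t)-\tilde v\right).$$
Therefore $|\tilde v|\lesssim\mathcal E+|t-r||V(t)|\lesssim\mathcal E$.
\end{proof}

So the short chord is comparatively slow wherever $V$ is nearly constant. We measure how often this fails as follows.

\begin{defin}
Let $N\geq2$. A function $V:J\to\R^2$ has complexity at most $N$ at precision $h$ if there are a non-empty set $Z\subset\R$ with at most $N$ points, and a function $W:J\to\R^2$ which is $C^1$ off $Z$, such that
$$|V-W|\leq h\ \text{ on }J,\qquad|W'(t)|\dist(t,Z)\leq N|W(t)|\ \text{ on }J\setminus Z.$$
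\end{defin}

\begin{thm}\label{master}
Suppose that $V(\cdot\,;s,w)$ has complexity at most $N$ at precision $h$ for all $(s,w)\in J\times\Omega$. Then
$$\norm{S}_{L^2\to L^2}\leq Ch^{-1/2}(\log N)^{1/2},$$
where $C$ is independent of $h$ and $N$.
\end{thm}

This is proved in the next two sections.

\section{An Almost Orthogonality Estimate}\label{orthogonality}

Let $H$ be a Hilbert space and $\T:H\to L^2(\mathcal X)$ an isometry, where $\mathcal X$ is a $\sigma$-finite measure space. Let $F(t,s)$, for $(t,s)\in\R^2$, be a $C^1$ family of operators on $H$, of norm $O(1)$, which vanishes unless $t,s\in J$.

We say that $F$ has \emph{property} $(O_N)$ if, whenever
$$0<\eps\leq\frac1{8N},\qquad\ell\leq1,\qquad\eps^6\ell\geq h,$$
there are bounded measurable functions $\tau_{r,s}\geq0$ on $\mathcal X$ and jointly measurable sets $B_{r,s}\subset\mathcal X$, for $r,s\in J$, with the following two properties.
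\begin{itemize}
\item For all $s\in J$ and $w\in\mathcal X$,
\begin{equation}\label{small}
|\{r\in J\mid w\in B_{r,s}\}|\lesssim N\eps\ell.
\end{equation}
\item Put $G(t)=F(t,r)^*F(t,s)\T^*$ and $\tau=\tau_{r,s}$. If $|t-r|\leq\eps^5\ell$ and $f\in L^2(\mathcal X)$ vanishes on $B_{r,s}$, then
\begin{equation}\label{freq}
\norm{hD_tG(t)f+G(t)\tau f}\lesssim\norm{(\eps^3\tau+\eps^{-3}h)f}.
\end{equation}
\end{itemize}
All implicit constants are independent of $N$, $\eps$, $\ell$ and $h$.

\begin{prop}\label{abstract}
If both $F(t,s)$ and $\widetilde F(t,s)=F(s,t)^*$ have property $(O_N)$, then the operator on $L^2(\R;H)$ with kernel $(t-s+ih)^{-1}F(t,s)$ has norm $O(\log N)$.
\end{prop}

\begin{proof}
Set $\Gamma_\ell(\sigma)=(\sigma+i\ell)^{-1}-(\sigma+2i\ell)^{-1}$. Then $\norm{\Gamma_\ell}_{L^1}\lesssim1$ and $\norm{\Gamma_\ell}_{L^\infty}+\norm{\Gamma_\ell'}_{L^1}\lesssim\ell^{-1}$. Closing the contour in the lower half plane,
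\begin{equation}\label{onesided}
\int\overline{\Gamma_\ell(\sigma)}e^{-i\sigma\lambda}\,d\sigma=0\qquad\text{for }\lambda\geq0.
\end{equation}
Let $K_\ell$ have kernel $\Gamma_\ell(t-s)F(t,s)$, so that $\norm{K_\ell}\lesssim1$. Our operator is the sum of the $K_\ell$ over $\ell=2^jh<1$, $j\geq0$, plus an operator with bounded kernel supported in $J\times J$. We will prove that
\begin{equation}\label{cotlar}
\norm{K_{\ell'}^*K_\ell}\lesssim(N\eps)^{1/2},\qquad h\leq\ell'=\eps^6\ell\leq\ell\leq1.
\end{equation}
Since $\overline{\Gamma_\ell(-\sigma)}=-\Gamma_\ell(\sigma)$, the operator $-K_\ell^*$ is built from $\widetilde F$ as $K_\ell$ is from $F$. The same bound then holds for $K_{\ell'}K_\ell^*$. The Cotlar--Stein lemma \cite[Chapter VII]{stein} gives
$$\Big\|\sum_\ell K_\ell\Big\|\lesssim\sum_{j\geq0}\min\left\{1,N^{1/4}2^{-j/24}\right\}\lesssim\log N.$$

To prove \eqref{cotlar} we may assume $\eps\leq1/(8N)$. The kernel of $K_{\ell'}^*K_\ell$ at $(r,s)$ is
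$$\int\overline{\Gamma_{\ell'}(t-r)}\,\Gamma_\ell(t-s)F(t,r)^*F(t,s)\,dt.$$
Let $L=\ell'/\eps=\eps^5\ell$ and $\gamma(\sigma)=\overline{\Gamma_{\ell'}(\sigma)}\chi(\sigma/L)$, where $\chi\in C_c^\infty((-1,1))$ equals one near $0$. Then $\|\gamma-\overline{\Gamma_{\ell'}}\|_{L^1}\lesssim\eps$ and $\norm{\gamma'}_{L^1}\lesssim1/\ell'$. We replace $\overline{\Gamma_{\ell'}}$ by $\gamma$, and then $\Gamma_\ell(t-s)$ by $\Gamma_\ell(r-s)$. By Schur's test these changes cost $O(\eps)$ and $O(L/\ell)$ in norm. Since $\T^*\T=I$, we are left with the kernel
$$\Gamma_\ell(r-s)A(r,s)\T,\qquad A(r,s)=\int\gamma(t-r)G(t)\,dt.$$
We claim that
\begin{equation}\label{good}
\norm{A(r,s)f}\lesssim\eps\norm{f}\qquad\text{if $f$ vanishes on }B_{r,s}.
\end{equation}
It is enough to treat separately the parts of $f$ on which $\tau$ is small and large.

Suppose that $\tau\leq h/(\eps\ell')$ on the support of $f$. By \eqref{freq}, for $|t-r|\leq L$ the $t$ derivative of $G(t)e^{i(t-r)\tau/h}f$ has norm $O(\eps^2/\ell'+\eps^{-3})\norm{f}$. Multiplied by $L$, this is $O(\eps)\norm{f}$. Integrating, and then replacing $f$ by $e^{-i(t-r)\tau/h}f$, we find
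$$G(t)f=G(r)e^{-i(t-r)\tau/h}f+O(\eps\norm{f}).$$
Thus $A(r,s)f=G(r)\hat\gamma(\tau/h)f+O(\eps\norm{f})$. As $\tau\geq0$, \eqref{onesided} gives $|\hat\gamma(\tau/h)|\lesssim\eps$.

Suppose instead that $\tau>h/(\eps\ell')$ on the support of $f$. Applying \eqref{freq} to $f/\tau$,
$$G(t)f=-hD_tG(t)(f/\tau)+O\left((\eps^3+\eps^{-2}\ell')\norm{f}\right).$$
The error is $O(\eps^3\norm{f})$. After one integration by parts the first term contributes at most $Ch\norm{\gamma'}_{L^1}\norm{f/\tau}\lesssim\eps\norm{f}$. This proves \eqref{good}.

Finally let $g\in L^2(\R;H)$. By Cauchy--Schwarz, \eqref{good} and the bound $\norm{A(r,s)}\lesssim1$,
\begin{multline*}
\int\Big\|\int\Gamma_\ell(r-s)A(r,s)\T g(s)\,ds\Big\|^2dr\\
\lesssim\iint_{J\times J}|\Gamma_\ell(r-s)|\Big(\eps^2\norm{g(s)}^2+\int_{B_{r,s}}|\T g(s)(w)|^2dw\Big)dr\,ds.
\end{multline*}
We integrate first in $r$, using \eqref{small} and $|\Gamma_\ell|\lesssim\ell^{-1}$ for the second term. The result is $O(\eps^2+N\eps)\norm{g}^2$, which proves \eqref{cotlar}.
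\end{proof}

\section{Approximate Propagator}\label{propagator}

We recall the short time parametrix \cite[Section 10.2]{zworski}. Up to a smoothing operator of size $O(h^\infty)$, the kernel of $\chi_0(t)\Psi U(t,s)\Psi^*\chi_0(s)$ is
\begin{equation}\label{wkb}
(2\pi h)^{1-n}\int e^{\frac ih(\varphi(t,s,\bar x,\bar\xi)-\bar x'\cdot\bar\xi)}c(t,s,\bar x,\bar\xi;h)\,d\bar\xi.
\end{equation}
The flow from time $s$ to time $t$ takes $(\partial_{\bar\xi}\varphi,\bar\xi)$ to $(\bar x,\partial_{\bar x}\varphi)$, and
\begin{equation}\label{hj}
\partial_t\varphi=-a(t,\bar x,\partial_{\bar x}\varphi),\qquad\partial_s\varphi=a(s,\partial_{\bar\xi}\varphi,\bar\xi),\qquad\varphi|_{t=s}=\bar x\cdot\bar\xi.
\end{equation}
The amplitude $c$ is bounded in $C_c^\infty$. It is supported where $t,s\in\supp\chi_0$ and both of the above points lie in $\supp\beta$.

Fix $\vartheta\in C_c^\infty$, supported in the interior of $\Omega$ and equal to one near $w_0$, with $0\leq\vartheta\leq1$. We take $\supp\beta$ so small that $\vartheta=1$ on its projection to the $w$ variables. We extend $E(t,s,\cdot)$ to a smooth family in $C_c^\infty(\R^{2d})$.

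\begin{lem}\label{kernel}
As an operator-valued function of $(t,s)$, the kernel of $hSS^*$ is
$$\frac{F(t,s)}{t-s+ih}+O_{L^2\to L^2}\left(\frac{h}{h^2+(t-s)^2}\right).$$
Here $F$ is a smooth, uniformly bounded family of operators on $L^2(\R^d)$, supported in $J\times J$. Both $F$ and $\widetilde F$ satisfy
\begin{align}
hD_tF(t,s)&=-\Op(E(t,s,\cdot))F(t,s)+O_{L^2\to L^2}(h),\label{evolve}\\
\Op(g)F(t,s)&=F(t,s)\Op(\vartheta^2\cdot g\circ\kappa_{t,s})+O_{L^2\to L^2}(h),\label{egorov}
\end{align}
uniformly for real $g$ in a bounded subset of $C_c^\infty(\R^{2d})$.
\end{lem}

\begin{proof}
The kernel of $SS^*$ is obtained by setting $z=z'=0$ in \eqref{wkb}. Write
$$\varphi|_{z=0}=y\cdot\eta-(t-s)\tilde a(t,s,y,\eta,\zeta),$$
where $\tilde a$ is smooth and equals $a|_{z=0}$ when $t=s$. Near the base point $\tilde a$ has a unique critical point $\zeta_*$ in $\zeta$, a non-degenerate minimum. Let $\psi(t,s,y,\eta)$ be the value of $\varphi|_{z=0}$ at $\zeta_*$, and put $\mu=(t-s)/h$. Stationary phase in the two variables $\zeta$ gives, for either sign of $\mu$,
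$$e^{-i\psi/h}\int e^{i\varphi/h}c\,d\zeta=\frac{2\pi\,c}{i\mu\,(\det\partial_\zeta^2\tilde a)^{1/2}}\bigg|_{\zeta=\zeta_*}+O(\mu^{-2}),\qquad|\mu|\geq1.$$
For $|\mu|\leq1$ the left side is $O(1)$. Both bounds hold with all derivatives in $(y,\eta)$. So for all $\mu$ the left side equals $(2\pi)^2b/(\mu+i)+O(\langle\mu\rangle^{-2})$, with $b(t,s,y,\eta;h)$ bounded in $C_c^\infty$. Define
$$F(t,s)f(y)=(2\pi h)^{-d}\iint e^{\frac ih(\psi(t,s,y,\eta)-y'\cdot\eta)}b(t,s,y,\eta;h)f(y')\,dy'd\eta.$$
Since $\partial_y\partial_\eta\psi=I+O(|t-s|)$, H\"ormander's $L^2$ theorem \cite[Chapter IX]{stein} bounds every operator of this form by finitely many derivatives of its amplitude. This gives the asserted expansion.

At $\zeta_*$ we have $\partial_\zeta\varphi=0$, so the ray described by $\varphi$ starts and ends on $Y$. It is therefore a chord, and $\kappa_{t,s}(\partial_\eta\psi,\eta)=(y,\partial_y\psi)$. By \eqref{hj},
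$$\partial_t\psi=-E(t,s,y,\partial_y\psi),\qquad\partial_s\psi=E(s,t,\partial_\eta\psi,\eta).$$
Modulo $O(h)$, composing $F$ with $\Op(g)$ on the left multiplies $b$ by $g(y,\partial_y\psi)$, and composing on the right multiplies it by $g(\partial_\eta\psi,\eta)$. Also $\vartheta=1$ at both of these points on $\supp b$. This proves \eqref{evolve} and \eqref{egorov} for $F$. It also shows that
\begin{align*}
hD_t\left[F(s,t)\right]&=F(s,t)\Op(E(t,s,\cdot))+O(h),\\
F(s,t)\Op(g)&=\Op(\vartheta^2\cdot g\circ\kappa_{t,s})F(s,t)+O(h).
\end{align*}
Taking adjoints gives \eqref{evolve} and \eqref{egorov} for $\widetilde F$.
\end{proof}

We will apply Proposition \ref{abstract} with $\T$ the Bargmann transform. For $w=(y,\eta)$ let
$$\pi_wf(y')=h^{-d/4}e^{i\eta\cdot(y'-y)/h}f\big((y'-y)/\sqrt h\big),$$
and let $f_0(y)=\pi^{-d/4}e^{-|y|^2/2}$. Then $\T f(w)=(2\pi h)^{-d/2}\langle f,\pi_wf_0\rangle$ is an isometry from $L^2(\R^d)$ into $L^2(\R^{2d})$. If $d=0$, it is the identity on $\mathbb C$.

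\begin{lem}\label{bargmann}
Uniformly for $g$ in a bounded subset of $C_c^\infty(\R^{2d})$,
$$\norm{\Op(g)\T^*f-\T^*(gf)}\lesssim\big\|(\sqrt h\,|\nabla g|+h)f\big\|.$$
\end{lem}

\begin{proof}
The operator $\pi_w^{-1}\Op(g)\pi_w$ is the Weyl quantisation, with parameter one, of $g(w+\sqrt h\,\cdot)$. By Taylor's formula,
$$(\Op(g)-g(w))\pi_wf_0=\big(\sqrt h\,|\nabla g(w)|+h\big)\pi_wf_w,$$
where $f_w$ lies in a bounded subset of $\mathcal S(\R^d)$. For such a family
$$|\langle\pi_wf_w,\pi_{w'}f_{w'}\rangle|\lesssim\big(1+|w-w'|/\sqrt h\big)^{-2d-1}.$$
By Schur's test, $f\mapsto h^{-d/2}\int f(w)\pi_wf_w\,dw$ is bounded on $L^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{master}]
The remainder in Lemma \ref{kernel} defines a bounded operator by Schur's test. By Proposition \ref{abstract} it is enough to deduce property $(O_N)$ from \eqref{evolve} and \eqref{egorov}. Let $\eps,\ell$ be as in that property and put $L=\eps^5\ell$. Note that $\sqrt h\leq\eps^3$. Writing $V=V(\cdot\,;s,w)$, set
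$$\tau_{r,s}(w)=\vartheta(w)^2Q(r,\kappa_{r,s}(w),V(r))\approx\vartheta(w)^2|V(r)|^2.$$
Let $B_{r,s}$ be the set of $w\in\Omega$ for which either $|r-s|<\eps\ell$, or
\begin{equation}\label{bad}
|V(t)-V(r)|>3\eps^3\big(|V(r)|+\sqrt h\big)\quad\text{for some $t\in J$ with }|t-r|\leq L.
\end{equation}

To prove \eqref{small}, fix $(s,w)$ and take $W,Z$ from the definition of complexity. If $\dist(r,Z)\geq\eps\ell$, then $|W'|\leq2N|W|/(\eps\ell)$ within distance $L$ of $r$. Gronwall's inequality gives, for $|t-r|\leq L$,
$$|W(t)-W(r)|\leq\big(e^{2N\eps^4}-1\big)|W(r)|\leq\eps^3|W(r)|.$$
As $|V-W|\leq h\leq\eps^3\sqrt h$, this excludes \eqref{bad}. So the set in \eqref{small} lies within $\eps\ell$ of $Z\cup\{s\}$, and has measure $O(N\eps\ell)$.

We turn to \eqref{freq}, which is trivial for $t\notin J$. For $t\in J$, \eqref{evolve} and \eqref{egorov} give
\begin{align*}
hD_t\left[F(t,r)^*F(t,s)\right]&=F(t,r)^*\Op\big(E(t,r,\cdot)-E(t,s,\cdot)\big)F(t,s)+O(h)\\
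&=F(t,r)^*F(t,s)\Op(g)+O(h).
\end{align*}
The terms $a_0$ cancel, so that
$$g(w)=\vartheta(w)^2\left[Q(t,\tilde w,\tilde v)-Q(t,\tilde w,V(t))\right],\qquad\tilde w=\kappa_{t,s}(w),\quad\tilde v=v_*(t,r,\tilde w).$$
These symbols form a bounded subset of $C_c^\infty$. Suppose that $w\in\Omega\setminus B_{r,s}$ and $|t-r|\leq L$. Then $|t-r|/|r-s|\leq\eps^4$, and the failure of \eqref{bad} together with Lemma \ref{chords} gives
$$|V(t)-V(r)|+|\tilde v|\lesssim\eps^3\big(|V(r)|+\sqrt h\big).$$
Also $|t-r|+|\tilde w-\kappa_{r,s}(w)|\lesssim\eps^3$, and $V,\tilde v,\tilde w$ have bounded derivatives in $w$. It follows from \eqref{energy} that
$$|g+\tau|\lesssim\eps^3\tau+h,\qquad|\nabla g|\lesssim\vartheta\big(|V(r)|+\sqrt h\big)\lesssim\sqrt\tau+\sqrt h.$$
Outside $\Omega$ both $g$ and $\tau$ vanish. By Lemma \ref{bargmann}, if $f$ vanishes on $B_{r,s}$ then
$$\norm{hD_tG(t)f+G(t)\tau f}\lesssim\big\|(\eps^3\tau+\sqrt{h\tau}+h)f\big\|.$$
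Since $\sqrt{h\tau}\leq\eps^3\tau+\eps^{-3}h$, this is \eqref{freq}.
\end{proof}

\section{Completion of the Proof of Theorem \ref{upper}}\label{completion}

By \eqref{easy}, \eqref{duhamel} and Theorem \ref{master}, it remains to bound the complexity of $V(\cdot\,;s,w)$ uniformly in $(s,w)$. We will use the following observation. If $W$ is an $\R^2$-valued polynomial of degree at most $j$, and $Z$ contains the real parts of the complex roots of its non-zero components, then
\begin{equation}\label{poly}
|W'(t)|\dist(t,Z)\leq j|W(t)|.
\end{equation}
Hence a piecewise polynomial with $l$ pieces of degree less than $j$ has complexity $O(lj)$.

\begin{proof}[Proof of (c) and (d)]
In case (c) the function $V$ is of class $C^{\m}$, by the stability properties recalled in Section \ref{semiclassical}. So $|\partial_t^jV|\leq C^{j+1}j!\,m_j$ on $J\times J\times\Omega$, with $C\geq1$. Choose $j$ attaining the infimum $\omega=\omega(h)$. Then $m_j\leq h\omega^j$ and $j\leq e(j!)^{1/j}\leq e\omega$. Divide $J$ into $O(\omega)$ intervals of length at most $(C^2\omega)^{-1}$. On each of them a Taylor polynomial of degree $j-1$ approximates $V$ to within
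$$C^{j+1}m_j(C^2\omega)^{-j}\leq h.$$
Thus we can take $N\lesssim\omega(h)^2$, which proves (c).

In case (d) the same argument with any fixed $j$ gives $N\leq C_jh^{-1/j}$. The constant in Theorem \ref{master} does not depend on $j$, so the best $N$ satisfies $\log N=o(\log(1/h))$.
\end{proof}

\begin{proof}[Proof of (b)]
We use two results on o-minimal structures. Rolin, Speissegger and Wilkie \cite{rsw} proved that, for a quasianalytic class $C^{\m}$, the restrictions of $C^{\m}$ functions to compact boxes generate a polynomially bounded o-minimal expansion of the real field. The preparation theorem of van den Dries and Speissegger \cite{ds} (see also \cite{nowak}) states that, if $f(x,t)$ is definable in such a structure and $t\in\R$, then its domain is covered by finitely many definable sets, on each of which
\begin{equation}\label{prep}
f(x,t)=c(x)\,|t-\theta(x)|^\lambda f_1(x,t),\qquad t\neq\theta(x),\quad|f_1-1|<\tfrac12,
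\end{equation}
with $\lambda$ a real constant.

Apply this to a component $f$ of $V$, with $x=(s,w)$. For fixed $x$ let $Z$ consist of the endpoints of $J$, the points $\theta(x)$, and the boundary points of the fibres over $x$ of the covering sets and of $\{\partial_t^2f\geq0\}$. By o-minimality \cite[Chapter 3]{dries} the cardinality of $Z$ is bounded independently of $x$.

Let $t\in J\setminus Z$ and $\rho=\frac12\dist(t,Z)$. On $[t-\rho,t+\rho]$ the function $f$ is convex or concave, and \eqref{prep} shows that $|f(t\pm\rho)|\leq C|f(t)|$. Therefore
$$\rho\,|\partial_tf(t)|\leq\max_\pm|f(t\pm\rho)-f(t)|\leq(C+1)|f(t)|.$$
Taking the union of the sets $Z$ for the two components, we see that $V$ has bounded complexity, with $W=V$.
\end{proof}

\begin{proof}[Proof of (a)]
First, $V(t;0,w_0)$ does not vanish to infinite order at $t=0$. Otherwise \eqref{vprime} and $v(0)=0$ would give $v_*(0,t,w_0)=O(t^\infty)$, and hence $X(t,0,w_0,0)=O(t^\infty)$. The ray through the glancing point would then be tangent to $Y$ to infinite order.

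So one component, say $V_1(t;0,w_0)$, vanishes to a finite order $j$. By the Malgrange preparation and division theorems \cite[Theorems 7.5.5 and 7.5.6]{hormander}, near $(0,0,w_0)$ we have
$$V_1=c_1W_1,\qquad V_2=c_2W_1+W_2.$$
Here $c_1\neq0$ and $c_2$ are smooth, and $W_1,W_2$ are polynomials in $t$ of degree at most $j$, with coefficients depending on $(s,w)$. Shrink $J$ and $\Omega$ so that this holds throughout. Then $V$ is the image of $(W_1,W_2)$ under a smooth invertible matrix. By \eqref{poly}, $|\partial_tV|\dist(t,Z)\lesssim|V|$, where $Z$ consists of $0$ and at most $2j$ other points. Again the complexity is bounded.

It remains to prove the assertion about generic embeddings. Consider those for which the $2n$ scalar equations
$$H_p^jz=0,\qquad0\leq j\leq n-1,$$
have no solution on the $(2n-1)$-dimensional manifold $\{p=0\}$. These embeddings are of finite type, and by compactness they form an open set. For density, write $Y$ locally as a graph over $\R^{n-2}$ and add to the graphing function an $\R^2$-valued polynomial $\Pi$ of degree less than $n$. At a solution the projected bicharacteristic is tangent to the graph, with non-zero velocity by (A1). Varying $\Pi$ therefore changes the $2n$ left sides arbitrarily. The solutions $(\Pi,x,\xi)$ form a manifold whose dimension is one less than that of the space of polynomials, so for almost every $\Pi$ there are none. We apply this, with cutoffs, in finitely many charts in turn, using openness to preserve what has already been achieved.
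\end{proof}

\section{Sharpness}\label{sharpness}

We perturb a submanifold containing a ray by a lacunary series of size $\sqrt h$. The gain comes from the following estimate for a Schr\"odinger equation in two dimensions. Let $A(t)$, $t\in J$, be a smooth family of real symmetric $2\times2$ matrices with $A'(t)>0$. Given integers $j_1\geq2j_0>0$, put $R=2^{j_1}$ and
$$\phi(t)=c_0\sum_{j=j_0}^{j_1}2^{-j/2}(\cos2^jt,\sin2^jt).$$
Summing geometric series gives $|\phi^{(l)}|\lesssim R^l$ for $l\geq0$, and $|\phi(t)-\phi(s)|\lesssim c_0|t-s|^{1/2}$, with absolute constants.

\begin{lem}\label{lacunary}
Fix $c_0>0$ small, depending on $A$. If $I\subset J$ is an interval of length $4\pi2^{-j_0}$ and $R$ is large, there is $G_2\in\mathcal S(\R^2)$ such that $\|e^{|\zeta|^2/4R}G_2\|_{L^2}=1$ and
$$\int_I\Big|\int e^{i(\phi(t)\cdot\zeta-\frac12A(t)\zeta\cdot\zeta)}G_2(\zeta)\,d\zeta\Big|^2dt\gtrsim\log R.$$
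Each Schwartz seminorm of $G_2$ is bounded by a constant times a power of $R$. All constants are independent of $I$ and $R$.
\end{lem}

\begin{proof}
Let
$$\Phi(\zeta)=e^{-|\zeta|^2/4R}\int_Ie^{i(\phi(t)\cdot\zeta-\frac12A(t)\zeta\cdot\zeta)}dt,\qquad G_2=e^{-|\zeta|^2/4R}\,\overline\Phi/\norm{\Phi}_{L^2}.$$
By Cauchy--Schwarz in $t$, the quantity to be estimated is at least $\norm{\Phi}^2_{L^2}/|I|$. Write $A_{t,s}=A(t)-A(s)$ and $\phi_{t,s}=\phi(t)-\phi(s)$. Evaluating a Gaussian integral,
$$\norm{\Phi}_{L^2}^2=4\pi\,\mathrm{Re}\iint_{t,s\in I,\ t>s}\frac{\exp\left(-\frac12(R^{-1}+iA_{t,s})^{-1}\phi_{t,s}\cdot\phi_{t,s}\right)}{\det(R^{-1}+iA_{t,s})^{1/2}}\,ds\,dt.$$
The integrand is $O(R)$, so the region $t-s\leq1/R$ contributes $O(|I|)$. Elsewhere we use $A_{t,s}\approx t-s$ and $|\phi_{t,s}|^2\lesssim t-s$ to write the integrand as
$$\frac{e^{i\theta}}{i(\det A_{t,s})^{1/2}}+O\left(\frac1{R(t-s)^2}\right),\qquad\theta=\tfrac12A_{t,s}^{-1}\phi_{t,s}\cdot\phi_{t,s}.$$
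The error again contributes $O(|I|)$. For small $c_0$ we have $0\leq\theta\leq1$, so $\sin\theta\gtrsim|\phi_{t,s}|^2/(t-s)$. Restrict $s$ to the left half of $I$, on which the terms of $\phi$ are orthogonal, and put $\sigma=t-s$. This gives
$$\frac{\norm{\Phi}_{L^2}^2}{|I|}\geq c\sum_{j=j_0}^{j_1}\int_{1/R}^{|I|/2}2^{-j}\big|e^{i2^j\sigma}-1\big|^2\frac{d\sigma}{\sigma^2}-C\geq c'(j_1-j_0)-C,$$
since each $j$ receives a fixed contribution from $2^{-j}\leq\sigma\leq2^{1-j}$. For large $R$ the right side is at least a multiple of $\log R$. In particular $\norm{\Phi}^2_{L^2}\geq|I|\geq1/R$, and the seminorm bounds follow by differentiating $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Near a zero of $p$ write $p=e(\xi_t+a)$ as in Section \ref{factorisation}, with $\partial^2_{\bar\xi}a>0$. Let $(\bar x(t),\bar\xi(t))$ be the ray through this point. Let $a_2(t,\bar X,\Xi)$ be the quadratic term of the Taylor series of $a$ about the ray, quantised with parameter one. For small $t$ the solutions of $(D_t+a_2(t,\bar X,D_{\bar X}))\mathcal U=0$ are
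$$\mathcal U(t,\bar X)=c(t)\int e^{i(\frac12A_1\bar X\cdot\bar X+A_2\bar X\cdot\Xi-\frac12A_3\Xi\cdot\Xi)}G(\Xi)\,d\Xi,$$
where $c(0)=1$. The real matrices $A_l(t)$ solve the ordinary differential equations given by the eikonal equation, with $A_1(0)=A_3(0)=0$ and $A_2(0)=I$. In particular $A_3'(0)=\partial_{\bar\xi}^2a>0$. In case (a) they are of class $C^{\m}$.

Suppose that $\norm{G}_{L^2}\leq1$ and that every Schwartz seminorm of $G$ is $O(h^{-c})$ for every $c>0$. With $\chi_1$ a fixed cutoff near the base point, and $\dot\Theta=\bar\xi\cdot\dot{\bar x}-a$ along the ray, set
$$u=\chi_1(t,\bar x)\,h^{-\frac{n-1}4}e^{\frac ih(\Theta(t)+\bar\xi(t)\cdot(\bar x-\bar x(t)))}\,\mathcal U\Big(t,\frac{\bar x-\bar x(t)}{\sqrt h}\Big).$$
Then $\norm{u}_{L^2}\lesssim1$, and $u$ is microlocalised on a short piece of the ray by non-stationary phase. Apply $hD_t+\Op(a)$ and expand $a$ about the ray. The terms of order $1$, $h^{1/2}$ and $h$ vanish, by the equations for $\Theta$, the ray and $\mathcal U$ respectively. The cubic remainder is $O(h^{3/2})$ times a seminorm of $G$, and the cutoff contributes $O(h)$. So $u$ is a quasimode.

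Take $t$ and $(y,z)=A_2(t)(\bar x-\bar x(t))\in\R^{n-3}\times\R^2$ as new coordinates, and write $\Xi=(\eta,\zeta)$. Let $A(t)$ be the $\zeta\zeta$ block of $A_3(t)$. Suppose that $I$ lies close to $0$ and that, for $t\in I$ and small $y$, the submanifold $Y$ is given by $z=\sqrt h\,\phi(t)$. By Plancherel's theorem in $y$,
$$h\norm{u}^2_{L^2(Y)}+O(h^\infty)\gtrsim\int\!\!\int_I\Big|\int e^{i(\phi(t)\cdot\zeta-\frac12A_3(t)\Xi\cdot\Xi)}G(\eta,\zeta)\,d\zeta\Big|^2dt\,d\eta.$$
Choose $G=R^{n-3}G_1(R^2\eta)G_2(\zeta)$, with $G_1\in C_c^\infty$ fixed and normalised in $L^2$, and $G_2$ as in Lemma \ref{lacunary}. Setting $\eta=0$ in the phase changes the integral of $G_2$ by $O(R^{-2}\norm{\langle\zeta\rangle G_2}_{L^1})=O(R^{-1})$. Hence
\begin{equation}\label{gain}
\norm{u}^2_{L^2(Y)}\gtrsim h^{-1}\log R,
\end{equation}
and $G$ satisfies our assumptions provided that $R=O(h^{-c})$ for every $c>0$.

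We now arrange this for a sequence $h_i\to0$ with a single $Y$. Choose small intervals $I_i$, with lengths of the form $4\pi2^{-j_0}$, which have disjoint neighbourhoods accumulating at $0$. Let $\chi^i$ be a cutoff supported in the $i$th neighbourhood and equal to one on $I_i$. Once $h_i$ and $R_i$ are chosen, let $\phi_i$ be the corresponding series and put
$$\phi_\infty=\sum_i\sqrt{h_i}\,\chi^i\phi_i.$$

In case (a) the cutoffs can be chosen with $|\partial^j\chi^i|\leq C_i2^jj!\,m_j$. To see this, convolve the indicator function of an interval with the uniform probability densities on intervals of lengths $\min\{c_i,m_{j-1}/(jm_j)\}$, $j\geq1$, as in \cite[Theorem 1.3.5]{hormander}. By non-quasianalyticity the sum of these lengths tends to zero with $c_i$, and only finitely many of them are affected by the minimum. Let $R_i$ be the largest power of two not exceeding $\omega(h_i^{1/4})$. Then $R_i^l\leq h_i^{-1/4}l!\,m_l$ for all $l\geq0$. Leibniz' rule and the inequality $m_lm_{j-l}\leq m_j$ give
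$$\big|\partial^j\big(\sqrt{h_i}\,\chi^i\phi_i\big)\big|\lesssim C_ih_i^{1/4}\,2^jj!\,m_j.$$
Choose $h_i$ so small that $C_ih_i^{1/4}\leq2^{-i}$ and $R_i$ is large enough for Lemma \ref{lacunary}. Then $\phi_\infty\in C^{\m}$. By \eqref{omega}, $R_i=O(h_i^{-c})$ for every $c>0$, and $\log R_i\gtrsim\log\omega(h_i)$.

In case (b) let $R_i$ be the largest power of two not exceeding $h_i^{-1/(4i)}$. The $C^i$ norm of the $i$th term is at most $C_ih_i^{1/4}$. For small $h_i$ this is at most $2^{-i}$, and also $\log R_i\geq i\Lambda(h_i)$. So $\phi_\infty$ is smooth.

In either case, cutoffs of the same class allow us to modify a small $(n-2)$-sphere through the origin so that it agrees there with the graph $z=\phi_\infty(t)$. This gives a compact $Y$, and \eqref{gain} holds for all large $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{eigen}]
Eigenfunctions are quasimodes for $P=h^2\Delta_g-1$, which gives the first assertion. On $S^n$ take $Y$ and $u$ from Theorem \ref{lower}(a). Write $u=\sum u_j$, where $u_j$ is a spherical harmonic of degree $j$ and frequency $\lambda_j$. By localisation we may discard the terms with $\lambda_j>C/h$. The $\lambda_j$ are separated and $\sum\langle\lambda_j-h^{-1}\rangle^2\norm{u_j}_{L^2}^2\lesssim1$, so $\sum\norm{u_j}_{L^2}\lesssim1$. If the norm of the restriction map on the $j$th eigenspace were $o\big((\lambda_j\log\omega(1/\lambda_j))^{1/2}\big)$, then \eqref{omega} would give $\norm{u}^2_{L^2(Y)}=o(h^{-1}\log\omega(h))$. This contradicts the choice of $u$.
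\end{proof}

\section{Indefinite Second Fundamental Form}\label{signature}

We follow the interpolation scheme of \cite{tacy}, keeping track of the rank of $\partial_\zeta^2a$.

\begin{proof}[Proof of Theorem \ref{indefinite}]
By \eqref{easy} and \eqref{duhamel} it suffices to estimate $S$ at a glancing point. Let $K(t,s)$ be the kernel of $SS^*$, given by \eqref{wkb} with $z=z'=0$, and let $\mu=(t-s)/h$. Since $\partial^2_{\bar\xi}a$ is non-degenerate, the dispersive estimate of \cite{ktz} gives
$$\norm{K(t,s)}_{L^1\to L^\infty}\lesssim h^{-(n-1)}\langle\mu\rangle^{-(n-1)/2}.$$
After a linear change of $z$, the Hessian of $a$ is non-degenerate in $n-k-\nu$ of the variables $\zeta$. Apply stationary phase in these variables and H\"ormander's theorem in $y$, as in Lemma \ref{kernel}, and integrate over the remaining $\nu$ variables. This gives
$$\norm{K(t,s)}_{L^2\to L^2}\lesssim h^{-(n-k)}\langle\mu\rangle^{-(n-k-\nu)/2}.$$
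By interpolation,
$$\norm{K(t,s)}_{L^{q'}\to L^q}\lesssim h^{-(n-1)+\frac{2(k-1)}q}\langle\mu\rangle^{-\sigma},\qquad\sigma=\frac{n-1}2-\frac{k-1+\nu}q.$$
Convolution with $\langle t/h\rangle^{-\sigma}$ maps $L^{q'}(J)$ to $L^q(J)$ with norm $O(h^{\min(\sigma,2/q)})$. This follows from Young's inequality if $\sigma\neq2/q$, and from the Hardy--Littlewood--Sobolev inequality if $\sigma=2/q<1$. The remaining case $\sigma=2/q=1$ means that $q=2$ and $k+\nu=n-2$, and there Young's inequality loses $\log(1/h)$. Since $\norm{S}^2=\norm{SS^*}$, we obtain the stated bounds.

For sharpness let $Y=\{z=0\}\subset\R^n$ and
$$p=\xi_t+\sum_{i\leq\nu}\eta_i\zeta_i+\sum_{i>\nu}\eta_i^2+\sum_{i>\nu}\zeta_i^2.$$
If $k+\nu=n-2$, replace the last sum by $\zeta_{\nu+1}\zeta_{\nu+2}$. For a uniformly bounded set $\Sigma$ on which $p=O(h)$, and a fixed cutoff $\chi_1$ equal to one near $0$, the function
$$u(x)=\chi_1(x)\,(h^n|\Sigma|)^{-1/2}\int_\Sigma e^{ix\cdot\xi/h}\,d\xi$$
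is a quasimode. It satisfies $|u(x)|\gtrsim(h^{-n}|\Sigma|)^{1/2}$ whenever $x$ is small and $|x\cdot\xi|\leq h$ for all $\xi\in\Sigma$.

The choice $\Sigma=\{|p|\leq h,\ |\bar\xi|\leq1\}$ gives $|u|\gtrsim h^{-(n-1)/2}$ for $|x|\leq ch$, and hence the first exponent. For the second, let $\Sigma$ be the box on which $|\xi_t|\leq h$, $|\eta_i|\leq h$ and $|\zeta_i|\leq1$ for $i\leq\nu$, and all other coordinates are at most $h^{1/2}$ in size. Then $|\Sigma|\approx h^{(n+1)/2}$, so $|u|\gtrsim h^{-(n-1)/4}$ on a subset of $Y$ of measure comparable to $h^{(k-1-\nu)/2}$. Finally, if $k+\nu=n-2$, enlarge this box by asking only that $|\zeta_{\nu+1}|,|\zeta_{\nu+2}|\leq1$ and $|\zeta_{\nu+1}\zeta_{\nu+2}|\leq h$. This multiplies $|\Sigma|$ by a factor comparable to $\log(1/h)$, and leaves the subset of $Y$ unchanged.
\end{proof}

\begin{remark}
The last example, with $\nu=0$, has constant coefficients and a flat submanifold of codimension two. So the definiteness of $\partial_\zeta^2a$ cannot be weakened to non-degeneracy in Theorem \ref{upper}, even for analytic data.
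\end{remark}

\end{document}
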